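\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Undecidable Intersections of Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a regular local ring of dimension at least three that contains $\Q$, and consider the normal local overrings that dominate $D$ and are essentially of finite type over it. We prove that no algorithm decides whether the intersection of three such rings is local, or whether the intersection of two lies in a given divisorial valuation ring. Both questions are decidable in dimension two. Thus the classification of the integrally closed overrings of a two-dimensional regular local ring has no effective extension to any higher dimension.
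\end{abstract}

\maketitle

\section{Introduction}

Heinzer, Loper, Olberding and Toeniskoetter have undertaken to describe all integrally closed rings between a two-dimensional regular local ring $D$ and its quotient field \cite{HLOT1,HLOT2,HLOT3}; for earlier work in this direction see \cite{HO,LT,OT}. Their method is to write such a ring as an intersection of valuation rings and to read its properties from the topology of the set of rings being intersected. In every dimension, a closed connected set of valuation rings dominating $D$ intersects to a local ring \cite{HLOT1}. In dimension two, every set of dominating valuation rings with local intersection is connected, and the closed connected sets classify the integrally closed local overrings other than the essential and divisorial valuation rings \cite{HLOT2}. The interval rings of \cite{HLOT3} are the examples that come from real intervals.

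One would like to know what replaces this description in higher dimension. As a first step, \cite[Question 5.1]{HLOT2} asks whether a closed disconnected set can then have a local intersection. We show that it can, and that no effective criterion of any kind can take the place of connectedness. The obstruction appears in dimension three, among intersections of three Noetherian rings.

Let $D$ be a regular local ring containing $\Q$, with regular system of parameters $x_1,\ldots,x_\nu$. By a \textit{spot} we mean a normal local overring of $D$ that dominates $D$ and is a localization of a finitely generated $D$-algebra. A one-dimensional spot is a \textit{divisorial valuation ring}. A \textit{presentation} of a spot consists of two finite lists of elements of $\Q(x_1,\ldots,x_\nu)$. The first generates a $D$-algebra, and the second generates the prime ideal at which this algebra is to be localized.

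\begin{theorem}\label{main}
Let $D$ be a regular local ring of dimension at least three that contains $\Q$, and let $H$ be a recursively enumerable set of natural numbers. There are a spot $R$, spots $S_n$ and divisorial valuation rings $V_n$, with presentations computable from $n$, such that every $R\cap S_n$ is local and the following hold.
\begin{enumerate}
\item If $n\in H$, then $R\cap S_n\not\subseteq V_n$, and $R\cap S_n\cap V_n$ is not local.
\item For all but finitely many $n\notin H$, the ring $V_n$ dominates $R\cap S_n$, so that $R\cap S_n\cap V_n=R\cap S_n$ is local.
\end{enumerate}
\end{theorem}

Take $H$ to be nonrecursive. We obtain the following conclusions, for instance for $D=\Q[x_1,x_2,x_3]_{(x_1,x_2,x_3)}$ or $D=\mathbb{C}[[x_1,x_2,x_3]]$.
\begin{itemize}
\item No algorithm decides whether an intersection of three spots is local.
\item No algorithm decides whether a divisorial valuation ring contains an intersection of two spots. The true containments cannot even be recursively enumerated.
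\item No algorithm decides whether two finite intersections of spots are equal. Hence these rings, all of which are Krull domains, cannot be classified by invariants that can be computed and compared.
\end{itemize}
The bound on the dimension is sharp. In Section~\ref{SecTwo} we check that in dimension two a valuation ring contains a finite intersection of spots only if it contains one of them. Our proof uses characteristic zero in an essential way, and we make no claim about other characteristics.

The proof runs as follows. The rings $R$ and $S_n$ are built from cones over two curves that have the same function field but different constant fields. An element of both rings has two expansions, and agreement of their first-order terms amounts to a linear functional equation
\[ \sum_j c_j\,h(\varphi_j(u))=g(u) \]
for a rational function $h$ of one variable. We choose the equation so that it simulates a register machine. The main step, in Section~\ref{SecSplit}, is to show that for suitable cones, fixed in advance, every first-order solution extends to an element of both rings, however large its degree.

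The arithmetic coding of machines is due to Conway \cite{Con}, and iterations of Collatz type were translated into functional equations by Berg and Meinardus \cite{BM}. The idea that line bundles on an exceptional divisor and its thickenings can obstruct the existence of functions goes back to Zariski \cite{Zar} and Artin \cite{Art}. For other undecidable problems in algebra and geometry, see \cite{Poo}.

\section{Spots and cones}\label{SecPrelim}

We collect two standard constructions. All fields have characteristic zero, and $\m_A$ is the maximal ideal of a local ring $A$.

Let $C$ be a smooth projective geometrically integral curve over a field $F$, with function field $L$. For a divisor $\Delta$ with rational coefficients, put
\[ H^0(\Delta)=\{\psi\in L^\times : \dv\psi+\Delta\ge 0\}\cup\{0\}. \]
If $\Delta$ is effective and nonzero and $\tau$ is an indeterminate over $L$, then
\[ G(\Delta,\tau)=\bigoplus_{m\ge 0}H^0(m\Delta)\,\tau^m \]
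is a finitely generated normal $F$-algebra with quotient field $L(\tau)$ \cite{Dem}. Its component of degree zero is $F$, and its formation commutes with extension of $F$. We call its localization at the ideal of elements of positive degree the \textit{cone} of $G(\Delta,\tau)$.

The second construction changes the base ring. For a field $k_0$, write $D_{k_0}=k_0[x_1,x_2,x_3]_{(x_1,x_2,x_3)}$. Let $D\supseteq k_0$ be a three-dimensional regular local ring with regular system of parameters $x_1,x_2,x_3$ and residue field $\kappa$. Then $D$ is flat over $D_{k_0}$. Let $A$ be a spot over $D_{k_0}$ whose residue field is purely transcendental over $k_0$. We have $D[A]=D\otimes_{D_{k_0}}A$, and $D[A]/\m_AD[A]=\kappa\otimes_{k_0}A/\m_A$ is a domain. Let $A^D$ be the localization of $D[A]$ at $\m_AD[A]$.

The ring $A^D$ is faithfully flat over $A$ and has maximal ideal $\m_AA^D$. In particular, if $A$ is regular, then $A^D$ is regular with the same parameters. The operation $A\mapsto A^D$ is transitive, preserves domination, and does not change presentations.

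The ring $A^D$ is also normal, hence a spot. Indeed, Cohen's theorem gives a flat embedding of $D$ in $D^*=k[[x_1,x_2,x_3]]$, where $k$ is an algebraic closure of $\kappa$. The homomorphism $D_{k_0}\to D^*$ is regular, so $A^{D^*}$ is normal, and normality descends to $A^D$ \cite[Theorem 32.2]{Mat}. Finally, if $\kappa=k_0$, then $D$ and $D_{k_0}$ have the same completion, so
\begin{equation}\label{dense}
A^D=A+\m_D^m A^D\qquad\text{for every } m\ge1.
\end{equation}

\section{A functional equation}\label{SecEquation}

By \cite{Min} there is a register machine that, started with $n$ in its first register and $0$ in the others, halts exactly when $n\in H$. It has finitely many registers and finitely many states, at least two. In a nonhalting state it either adds $1$ to a register and passes to a prescribed state, or tests a register, subtracts $1$ if it is positive, and passes to one of two states according to the outcome.

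Following \cite{Con}, attach distinct primes to the states and registers, and let $b$ be their product. Code a configuration by the product of the prime of its state and the register primes raised to the contents of the registers. Suppose that $0\le r<b$, that exactly one state prime divides $r$, and that this state is nonhalting. On codes congruent to $r$ modulo $b$, a step of the machine is multiplication by a fixed fraction whose denominator divides $\gcd(r,b)$. Multiply this fraction by a fixed prime $\pi>2b$ and write the result as $a_r/b$. Let $I$ consist of these residues $r$ together with $0$, and put $a_0=2b$. Define a partial map on the integers by
\[ T(m)=a_rm/b\qquad\text{if } m\equiv r \pmod b \text{ and } r\in I. \]
For $m>0$ we have $T(m)\ge 2m$ whenever $T(m)$ is defined.

Choose a prime $\pi'$ not dividing $b\pi$, and let $m_n$ be $(\pi')^n$ times the code of the initial configuration with input $n$. The factors $\pi$ and $\pi'$ do not affect $\gcd(m,b)$. Hence the orbit $m_n,T(m_n),\ldots$ follows the computation and is finite exactly when $n\in H$. The exponent of $\pi'$ shows that different inputs have disjoint orbits.

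Consider the following triples $(c_j,\varphi_j,\alpha_j)$, numbered $j=1,\ldots,N$:
\begin{gather*}
(1,\,X^b,\,0),\qquad (1,\,X,\,b+1),\qquad (-1,\,X,\,\alpha),\\
\bigl(-\zeta^{-r}/b,\ \zeta X^{a_r},\ (r+1)\zeta\bigr)\qquad (r\in I,\ \zeta^b=1).
\end{gather*}
Here $\alpha>b+1$ is an integer chosen so that $\sum c_j\alpha_j\ne0$. The $\alpha_j$ are distinct. The list is stable under Galois conjugation over $\Q$, so $\sum c_j\alpha_j$ is rational, and we divide every $\alpha_j$ by this number.

For a field $k$ containing the $b$th roots of unity, define a $k$-linear map
\[ \Phi:k(X)\longrightarrow k(u),\qquad \Phi(h)=\sum_j c_j\,h(\varphi_j(u)). \]
Summing over the roots of unity gives, for every integer $m$,
\[ \Phi(X^m)=\begin{cases} u^{bm}-u^{bT(m)}&\text{if $T(m)$ is defined,}\\ u^{bm}&\text{otherwise.}\end{cases} \]
The case $m=0$ and our normalization yield
\begin{equation}\label{sums}
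\sum_j c_j=0,\qquad \sum_j c_j\alpha_j=1.
\end{equation}
Put $g_n=u^{bm_n}$ and $E=\Phi(k(X))$.

\begin{lemma}\label{machine}
If $n\in H$, then $g_n=\Phi(h)$ for some $h\in X\Q[X]$. The elements $g_n$ with $n\notin H$ are linearly independent over $k$ modulo $E$.
\end{lemma}

\begin{proof}
Let $h_n\in X\Q[[X]]$ be the sum of the $X^m$ with $m$ in the orbit of $m_n$. The map $\Phi$ extends to Laurent series, and $\Phi(h_n)=g_n$ by telescoping. If $n\in H$, then $h_n$ is a polynomial.

Suppose that $\Phi(h)=\sum\lambda_ng_n$, where $h\in k(X)$ and the sum is a nontrivial finite combination with all $n\notin H$. Let $h_+$ be the part of the Laurent expansion of $h$ with positive exponents. It is again rational. Since $\Phi$ preserves the signs of exponents, $\Phi(h_+)=\sum\lambda_ng_n$. Comparison of lowest terms shows that $\Phi$ is injective on $Xk[[X]]$, so $h_+=\sum\lambda_nh_n$.

This series has infinitely many nonzero terms, but only $O(\log m)$ of degree at most $m$. It therefore has arbitrarily long gaps. This is impossible, because the coefficients of a rational power series eventually satisfy a linear recurrence.
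\end{proof}

\section{Two curves with one function field}\label{SecCurves}

The objects of this section and the next are defined over $\Q$, and hence over any field $k$. Whenever an individual index $j$ occurs, we assume that $k$ contains the numbers in the $j$th triple.

Let $L=k(y,t)$ be a rational function field, and set
\[ z_j=\frac{c_jt}{y-\alpha_j},\qquad u=\sum_jz_j,\qquad s=\sum_j\varphi_j(z_j). \]
By Galois stability, $u$ and $s$ lie in $\Q(y,t)$. Put $F_1=k(u)$ and $F_2=k(s)$, and let $C_i$ be the smooth projective curve over $F_i$ with function field $L$. Let $P_i$ be the polar divisor of $t$ on $C_i$.

We have $t=u/\rho(y)$, where $\rho(y)=\sum c_j/(y-\alpha_j)$. Thus $L=F_1(y)$, and $C_1$ is a projective line. Write $\p_j$ and $\infty$ for its places $y=\alpha_j$ and $y=\infty$. By \eqref{sums}, $\rho=y^{-2}+O(y^{-3})$, so $\infty$ has coefficient $2$ in $P_1$.

\begin{lemma}\label{places}
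Each $\p_j$ is also a place of $C_2$, and the residue of $s$ at $\p_j$ is $\varphi_j(u)$. On each curve $C_i$ we have $\dv t=\p_1+\cdots+\p_N-P_i$, and every pole of $y$ is a pole of $t$.
\end{lemma}

\begin{proof}
The assertions about $C_1$ follow from $t=u/\rho(y)$. At $\p_j$ every $z_l$ with $l\ne j$ vanishes. Hence $z_j$ has residue $u$ and $s$ has residue $\varphi_j(u)$. The latter is transcendental over $k$, so $\p_j$ is trivial on $F_2$.

Let $\omega$ be a valuation of $L$ trivial on $F_2$. Since $\omega(s)=0$, the $z_j$ cannot all have positive value. This excludes $\omega(y)<0\le\omega(t)$. If $\omega(t)>0$, it forces $\omega(y-\alpha_j)>0$ for some $j$. Then $\omega(z_l)>0$ for $l\neq j$, so $\varphi_j(z_j)$ and $s$ have the same residue. Consequently $z_j$, and with it $u$, is a unit whose residue is transcendental over $k$. Thus $\omega$ is trivial on $F_1$, and its place is $\p_j$.
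\end{proof}

Since $\varphi_2=X$, the place $\p_2$ is $F_2$-rational. Hence $C_2$ is geometrically integral.

The $N$ functions $z_j/u=c_j/((y-\alpha_j)\rho)$ belong to the $N$-dimensional space $H^0(P_1-\infty)$. The value of $z_j/u$ at $\p_l$ is $1$ for $l=j$ and $0$ otherwise. Therefore every $f\in H^0(P_1-\infty)$ satisfies
\begin{equation}\label{interp}
f=\sum_jf(\p_j)\frac{z_j}{u},\qquad
f=\Bigl(\sum_jc_jf(\p_j)\Bigr)y+O(1)\ \text{ at }\infty .
\end{equation}
It is through this formula that $\Phi$ will enter.

Let $\Lambda=k[t,z_1,\ldots,z_N]$, and let $\Lambda_\delta$ be the span of the monomials of degree at most $\delta$ in these generators. For $j\ne l$ we have
\begin{equation}\label{relation}
(\alpha_j-\alpha_l)\,z_jz_l=t\,(c_lz_j-c_jz_l).
\end{equation}
Let $e$ be the largest of the degrees of the $\varphi_j$.

\begin{lemma}\label{division}
Let $\sigma$ be $u$ or $s$. Every element of $\Lambda_\delta$ is a $k$-linear combination of products $t^m\mu$, where $m\le e\delta$, $\mu\in\Lambda_{e\delta}$, and $\mu$ is a power of $\sigma$ times some $z_j^l$ with $0\le l\le e$.
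\end{lemma}

\begin{proof}
In both cases $\sigma=\sum\zeta_jz_j^{e_j}$ with $\zeta_j\ne0$ and $1\le e_j\le e$. Give the symbols $t$, $\sigma$, $z_j$ the weights $1$, $e$, $e/e_j$. A monomial of degree at most $\delta$ in $t$ and the $z_j$ has weight at most $e\delta$.

We use two rewriting rules. The first replaces a factor $z_jz_l$, $j\ne l$, according to \eqref{relation}. The second replaces $z_j^{e_j+1}$ by
\[ \zeta_j^{-1}\Bigl(\sigma z_j-\sum_{l\ne j}\zeta_lz_l^{e_l}z_j\Bigr) \]
and then applies the first rule once to each term of the inner sum. Neither rule increases the total weight, and each lowers by at least $1$ the weight contributed by the $z$'s. The process therefore ends with monomials $t^m\sigma^rz_j^l$ for which $l\le e_j$ and $m+er+l\le e\delta$. Since $\sigma\in\Lambda_e$, these have the required form.
\end{proof}

In particular, $\Lambda$ is integral over $k[t,u]$ and over $k[t,s]$. Together with Lemma~\ref{places}, this gives an integer $\gamma\ge1$, independent of $k$, such that $y$ and all the $z_j$ lie in $H^0(\gamma P_i)$ for $i=1,2$. Then $\Lambda_\delta\subseteq H^0(\gamma\delta P_i)$.

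\section{The construction of the rings}\label{SecRings}

Put $M=(16+\gamma)e$. Let $\beta\in\Q[t]$ be a product of $M$ distinct linear factors whose roots are nonzero and are not branch points of either map $t:C_i\to\mathbb{P}^1$. On $C_i$ we then have
\[ \dv\beta=B_i-MP_i, \]
where $B_i$ is reduced and disjoint from $P_i$ and the $\p_j$.

Let $p$ be an indeterminate over $L$, and set $q=t-p$ and $K=L(p)=L(q)$. We define four subrings of $K$:
\begin{align*}
G_1&=G(P_1+\tfrac12B_1,\,p), & G'&=G(2P_1-2\infty+\tfrac12B_1,\,p),\\
G_2&=G(P_2+\tfrac12B_2,\,q), & G''&=G(2P_1-\infty+\tfrac12B_1,\,p).
\end{align*}
Thus $G_1\subseteq G'\subseteq G''$. Let $I_1,I_2,I'$ be the ideals of elements of positive degree in $G_1,G_2,G'$. Let $R_1$ be the cone of $G''$, and let
\[ R=R_2 \]
be the cone of $G_2$. The term $\frac12B_i$ contributes nothing in degree one, but it makes every higher degree large.

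Expanding $q^{a'}=(t-p)^{a'}$ gives a test for membership:
\begin{equation}\label{test}
\psi\in H^0(rB_1),\quad a\ge\max\{a',2r,1\}\quad\Longrightarrow\quad \psi\,p^aq^{a'}\in I_1 .
\end{equation}
The same holds for $B_2$ and $I_2$ with $p$ and $q$ interchanged. In particular, $pq\in I_1\cap I_2$. Now define
\[ x_1=\frac{y\,p^2q^2}{\beta},\qquad x_2=px_1,\qquad x_3=qx_1. \]
Since $y/\beta$ and $ty/\beta$ lie in $H^0(B_i)$, the test shows that $x_1,tx_1\in I_1\cap I_2$, that $x_2\in I_1$, and that $x_3\in I_2$. As $x_2+x_3=tx_1$, all three elements lie in $I_1\cap I_2$. From them we recover $p$, $q$ and then $y$. Hence $K=k(x_1,x_2,x_3)$, and $R_1$ and $R_2$ are spots over $D_k$.

Let $\OO_j$ and $\OO_\infty$ be the valuation rings of $\p_j$ and $\infty$ in $L$. The ring
\[ O_j=\OO_j[p]_{(t,p)} \]
is regular with parameters $p,q$. It dominates both $R_1$ and $R_2$, because $\p_j$ does not occur in the divisors defining them.

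Near $\infty$ we use the coordinates
\[ \epsilon=1/y,\qquad w=pty, \]
so that $K=F_1(\epsilon,w)$ and $pt=\epsilon w$. The functions $t$ and $ty$ have poles of orders $2$ and $3$ at $\infty$, and these are the coefficients of $\infty$ in the divisors defining $G'$ and $G''$. Consequently
\begin{equation}\label{surplus}
I'\subseteq\epsilon w\,\OO_\infty[\epsilon w],
\end{equation}
and the component of degree $m$ of $G''$ lies in $w^m\OO_\infty$. Also $w\in\m_{R_1}$, since $P_1+\infty\le 2P_1-\infty$. Thus
\[ \ell_n=1+g_nw \]
is a unit of $R_1$. We introduce the regular local rings
\begin{align*}
U&=F_1[\epsilon,\epsilon w]_{(\epsilon,\epsilon w)}, & V&=F_1[\epsilon,w]_{(\epsilon)},\\
O_\infty&=F_1[\epsilon,w]_{(\epsilon,w)}, & U_n&=F_1[\epsilon,w]_{(\epsilon,\ell_n)}.
\end{align*}
By \eqref{surplus}, $U$ dominates $D_k$. The other three rings dominate $U$, and $O_\infty$ dominates $R_1$. We define $V_n$ to be the order valuation ring of $U_n$. Write $v$ and $v_n$ for the valuations of $V$ and $V_n$, normalized so that $\epsilon$ has value $1$. The completion of $V$ is $F_1(w)[[\epsilon]]$.

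It remains to define $S_n$. Fix elements $\eta_1,\ldots,\eta_m\in I'$, defined over $\Q$, that generate $G'$ over $F_1$. Let $A_n$ be the integral closure in $K$ of
\[ F_1\bigl[\eta_l,\ \eta_l/\ell_n,\ \eta_l/\ell_n^2 : 1\le l\le m\bigr]. \]
Then $A_n\subseteq R_1$. By \eqref{surplus}, $A_n$ also lies in the integrally closed local ring
\begin{equation}\label{envelope}
F_1+\epsilon\,F_1[w,1/\ell_n][[\epsilon]].
\end{equation}
The residue in $V$ of an element of $A_n$ is therefore independent of $w$, and so equals its residue in $O_\infty$. It follows that $V$ and $R_1$ have the same center on $A_n$. We define $S_n$ to be the localization of $A_n$ at this center.

The ring $S_n$ is dominated by $V$ and by $R_1$, it is contained in \eqref{envelope}, and its maximal ideal contains $I'$, $I'/\ell_n$ and $I'/\ell_n^2$. In particular, it is a spot.

All these spots have residue fields purely transcendental over $k$. The rings over $k$ arise from the corresponding rings over $\Q$ by the base change of Section~\ref{SecPrelim}, with the exception of those $O_j$ that are not defined over $\Q$. The ring $O_1$ is defined over $\Q$.

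Over $\Q$, presentations of $S_n$ and $V_n$ are computable from $n$. Indeed, the only datum that varies is $g_n$. Normalizations of affine domains over $\Q$ are computable \cite{deJ}, and the required centers are kernels of explicit maps to rational function fields.

\section{Errors of order three can be corrected}\label{SecSplit}

The next lemma passes from first-order solutions to exact ones. We push an error to higher and higher order in $p$ and $q$. Its degree grows in the process, but its order grows faster, and so the process stops. In this section $k$ contains the $b$th roots of unity.

\begin{lemma}\label{split}
We have $pqt\Lambda\subseteq I_1+I_2$.
\end{lemma}

\begin{proof}
For positive integers $r$ and $\delta$, let $Y(r,\delta)$ be the $k$-span of the elements
\begin{equation}\label{term}
\frac{\xi}{\beta^r}\,\lambda\,p^aq^{a'},
\end{equation}
where
\[ \xi\in k[t],\quad \deg\xi\le Mr+\delta-4r,\quad \lambda\in\Lambda_\delta,\quad a+a'=4r-1. \]
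The larger of $a$ and $a'$ is at least $2r$. If $(1+\gamma)\delta\le4r$, then $\xi\lambda/\beta^r\in H^0(rB_i)$ for both $i$, and \eqref{test} gives $Y(r,\delta)\subseteq I_1+I_2$.

We claim that for all $r$ and $\delta$,
\begin{equation}\label{step}
Y(r,\delta)\subseteq I_1+I_2+Y(4er,2e\delta).
\end{equation}
Consider an element \eqref{term}. If $a>a'$, take $i=1$ and $\sigma=u$; otherwise take $i=2$ and $\sigma=s$. By Lemma~\ref{division} and linearity, we may replace $\lambda$ by a product $t^m\mu$ as in that lemma. Since $\sigma$ is a constant on $C_i$, we have $\mu\in H^0(\gamma eP_i)$. This bound does not depend on $\delta$.

Put $r'=4er$ and $J=4(r'-r)$, and write
\[ \xi t^m=\xi_0+t^J\xi_1,\qquad \xi_0,\xi_1\in k[t],\quad\deg\xi_0<J. \]
We have $J+\gamma e\le 16er+\gamma e\le Mr$. Hence $\xi_0\mu/\beta^r\in H^0(rB_i)$, and by \eqref{test} the contribution of $\xi_0$ lies in $I_i$. The contribution of $\xi_1$ is
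\[ \frac{\xi_1\beta^{r'-r}}{\beta^{r'}}\;\mu\;(p+q)^Jp^aq^{a'}. \]
Here $\mu\in\Lambda_{e\delta}$, the last factors make up a form of degree $4r'-1$ in $p$ and $q$, and
\[ \deg(\xi_1\beta^{r'-r})\le Mr'+\delta-4r+e\delta-J\le Mr'+2e\delta-4r'. \]
This proves \eqref{step}.

For $\lambda\in\Lambda$, the element $pqt\lambda=\lambda(p^2q+pq^2)$ lies in $Y(1,\delta)$ for large $\delta$. Each application of \eqref{step} halves the ratio $\delta/r$. After finitely many applications $(1+\gamma)\delta\le 4r$, and the lemma follows.
\end{proof}

\section{Halting produces a pole}\label{SecHalt}

\begin{lemma}\label{pole}
Let $k=\Q$ and $n\in H$. There is $\theta\in\m_R\cap\m_{S_n}$ with $v_n(\theta)<0$.
\end{lemma}

\begin{proof}
We first find an element
\begin{equation}\label{lift}
f\in I_2\quad\text{with}\quad f-g_nw\in I'.
\end{equation}
It is enough to do so after adjoining the $b$th roots of unity, since the average of the Galois conjugates of a solution is a solution over $\Q$.

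Choose $h\in X\Q[X]$ with $\Phi(h)=g_n$, and put
\[ f_1=\sum_j\frac{h(\varphi_j(u))}{u}\,z_j,\qquad f_2=h(s). \]
Both lie in $\Lambda$. By \eqref{relation}, both are congruent to $\sum_jh(\varphi_j(z_j))$ modulo $t\Lambda$. Lemma~\ref{split} therefore gives $pq(f_1-f_2)=\iota_1+\iota_2$ with $\iota_i\in I_i$. Set
\[ f=pqf_1-\iota_1=pqf_2+\iota_2. \]
The second expression shows that $f\in I_2$, because $f_2\in F_2$. The first gives
\[ f-g_nw=t(f_1-g_ny)\,p-f_1p^2-\iota_1. \]
By \eqref{interp}, $f_1-g_ny$ is regular at $\infty$, so $t(f_1-g_ny)\in H^0(2P_1-2\infty)$. Also $f_1p^2\in I_1$. This proves \eqref{lift}.

Write $1+f=\ell_n+\iota$ with $\iota\in I'$, and define
\[ \theta=\frac{pq}{(1+f)^2}=\frac{pq}{\ell_n^2}\Bigl(1+\frac{\iota}{\ell_n}\Bigr)^{-2}. \]
The first expression lies in $\m_R$, and the second lies in $\m_{S_n}$.

We have $v_n(\epsilon)=v_n(\ell_n)=1$, $v_n(w)=0$ and $v_n(t)=-2$. Hence $v_n(p)=3$, $v_n(q)=-2$ and $v_n(pq)=1$. By \eqref{surplus}, $v_n(\iota)\ge1$, so $v_n(1+f)\ge1$. Therefore $v_n(\theta)\le-1$.
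\end{proof}

\section{Without halting there is no pole}\label{SecNoHalt}

In this section $k$ is algebraically closed and $D^*=k[[x_1,x_2,x_3]]$. A star denotes base change from $D_k$ to $D^*$, and $K^*$ is the quotient field of $D^*$. We keep the names $v$ and $v_n$ for the valuations of $V^*$ and $V_n^*$. The ring $V^*$ is the localization at $(\epsilon)$ of each of $O_\infty^*$ and $U_n^*$, and its completion is $F_1(w)[[\epsilon]]$. By \eqref{dense} and \eqref{envelope},
\begin{equation}\label{series}
D^*\subseteq U^*\subseteq F_1[w][[\epsilon]],\qquad S_n^*\subseteq F_1[w,1/\ell_n][[\epsilon]],
\end{equation}
because the two power series rings are closed in the $\epsilon$-adic topology.

For nonzero $Q\in K^*$, let $\overline Q\in F_1(w)$ be the residue of $Q/\epsilon^{v(Q)}$. Define $\partial Q\in F_1$ by expanding at $w=0$:
\[ \overline Q=c\,w^m\bigl(1+(\partial Q)\,w+\cdots\bigr),\qquad c\in F_1^\times. \]
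Then $\partial(QQ')=\partial Q+\partial Q'$ and $\partial\ell_n=g_n$.

\begin{lemma}\label{units}
If $Q$ is a unit of both $R_1^*$ and $R_2^*$, then $\partial Q\in E$.
\end{lemma}

\begin{proof}
By \eqref{dense} we can write
\[ Q=\psi_0+\psi_1p+Q_1=\chi_0+\chi_1q+Q_2, \]
where $\psi_0\in F_1$, $\chi_0\in F_2$, and $Q_i$ lies in the ideal of $R_i^*$ generated by the homogeneous elements of degree at least two. Since the $B_i$ are reduced,
\[ \psi_1\in H^0(2P_1-\infty),\qquad \chi_1\in H^0(P_2). \]
For every $j$ we have $Q_1\in p^2O_j^*$ and $Q_2\in q^2O_j^*$. By faithful flatness,
\begin{equation}\label{match}
\psi_0+\psi_1p\equiv\chi_0+\chi_1q\pmod{(p^2,q^2)O_j}.
\end{equation}

Regard $\chi_0$ as a rational function of $s$. Taking residues in \eqref{match} gives $\psi_0=\chi_0(\varphi_j(u))$ for all $j$. In particular, $\chi_0(u^b)=\chi_0(u)$, so $\chi_0$ is constant. After dividing $Q$ by this constant, we have $\psi_0=\chi_0=1$.

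Since $p,q$ are regular parameters of $O_j$, it now follows from \eqref{match} that $\psi_1$ and $\chi_1$ vanish at every $\p_j$. By Lemma~\ref{places},
\[ f_1=\psi_1/t\in H^0(P_1-\infty),\qquad f_2=\chi_1/t\in F_2. \]
Write $f_2=h(s)$ with $h\in k(X)$. As $t=p+q$, the congruence \eqref{match} says that $(f_1-f_2)pq\in(p^2,q^2)O_j$. Hence $f_1-f_2$ is not a unit of $O_j$, and $f_1(\p_j)=h(\varphi_j(u))$. By \eqref{interp}, the value of $\epsilon f_1$ at $\infty$ is $\Phi(h)$.

Finally, $Q=1+(\epsilon f_1)w+Q_1$ with $Q_1\in w^2O_\infty^*$. Thus $\partial Q=\Phi(h)$.
\end{proof}

\begin{lemma}\label{nopole}
For all but finitely many $n\notin H$, every $f\in R^*\cap S_n^*$ satisfies $v_n(f)\ge v(f)$.
\end{lemma}

\begin{proof}
Choose a nonzero $d\in D_k$ such that $D_k[1/d]$ contains $u$, $s$, $w$, the $\eta_l$, and finite sets of generators of $G''$ over $F_1$ and of $G_2$ over $F_2$. This choice does not depend on $n$. The rings
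\[ R_1^*[1/d],\qquad R_2^*[1/d],\qquad S_n^*[1/d,1/\ell_n] \]
are then rings of fractions of $D^*$. For the last one we use that $D_k[1/d,1/\ell_n]$ is normal.

Let $\Gamma$ be the group of elements that are units of both $R_1^*[1/d]$ and $R_2^*[1/d]$. The valuations at the finitely many height one primes of $R_1^*$ and $R_2^*$ containing $d$ map $\Gamma$ to a finitely generated abelian group. By normality, the kernel consists of the common units of $R_1^*$ and $R_2^*$. Lemma~\ref{units} therefore gives a finite-dimensional $k$-subspace $E_0$ of $F_1$ with
\[ \partial\Gamma\subseteq E+E_0. \]
Enlarge $E_0$ so that it contains the value of $\partial$ on each irreducible factor of the polynomial $\overline d\in F_1[w]$. By Lemma~\ref{machine}, only finitely many $n\notin H$ have $g_n\in E+E_0$. Fix any other $n\notin H$.

Let $f\in R^*\cap S_n^*$ be nonzero, and write $f=Q'/Q$ in lowest terms in the unique factorization domain $D^*$. In any ring of fractions of $D^*$ that contains $f$, the denominator $Q$ is a unit. Since $S_n^*\subseteq R_1^*$, we conclude that $Q\in\Gamma$ and that $Q$ is a unit of $S_n^*[1/d,1/\ell_n]$.

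By \eqref{series}, the latter ring lies in the ring of Laurent series in $\epsilon$ over $F_1[w,1/(\ell_n\overline d)]$. Hence the polynomial $\overline Q$ is a unit of $F_1[w,1/(\ell_n\overline d)]$. Let $m$ be the multiplicity of $\ell_n$ in $\overline Q$. Every other irreducible factor of $\overline Q$ divides $\overline d$, so $\partial Q\in mg_n+E_0$. Therefore $mg_n\in E+E_0$. Since $k$ has characteristic zero, our choice of $n$ forces $m=0$.

It follows that $Q/\epsilon^{v(Q)}$ is a unit of $U_n^*$, so $v_n(Q)=v(Q)$. On the other hand, $Q'/\epsilon^{v(Q')}\in U_n^*$, so $v_n(Q')\ge v(Q')$. Hence $v_n(f)\ge v(f)$.
\end{proof}

\section{Locality is undecidable}\label{SecProof}

We can now prove Theorem~\ref{main}. If $\dim D=\nu>3$, localize
\[ D[x_4/x_1,\ldots,x_\nu/x_1] \]
at its prime ideal $(x_1,x_2,x_3)$. The result is a three-dimensional regular spot over $D$ with parameters $x_1,x_2,x_3$, and every spot over it is a spot over $D$. So we may assume that $\dim D=3$.

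Identify the parameters of $D$ with the elements $x_1,x_2,x_3$ of Section~\ref{SecRings}, so that
\[ D_\Q\subseteq D\subseteq D^*=k[[x_1,x_2,x_3]] \]
with $k$ algebraically closed. From now on, $R$, $S_n$ and $V_n$ denote the base changes to $D$ of the rings constructed over $\Q$. Both $R$ and $S_n$ are dominated by $O_1^D$. Hence $R\cap S_n$ is local with maximal ideal $\m_R\cap\m_{S_n}$.

Let $n\in H$. The element $\theta$ of Lemma~\ref{pole} lies in $R\cap S_n$ but not in $V_n$. Moreover,
\begin{equation}\label{nonunits}
\frac{\theta}{1+\theta}+\frac1{1+\theta}=1,
\end{equation}
and both summands lie in $R\cap S_n\cap V_n$. The first is a nonunit of $R$ and the second is a nonunit of $V_n$. Thus $R\cap S_n\cap V_n$ is not local.

For all but finitely many $n\notin H$, Lemma~\ref{nopole} gives $v_n\ge v$ on $R\cap S_n$. Since $V^D$ dominates $S_n$, the ring $V_n$ dominates $R\cap S_n$. This completes the proof of Theorem~\ref{main}.

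We next restate the result in terms of the space $\Val(D)$ of valuation overrings dominating $D$, with the Zariski topology. Let $A$ be one of $R$, $S_n$, $V_n$. Its residue field is purely transcendental over that of $D$, so $D+\m_A$ is an integrally closed local ring with the same residue field as $D$. By \cite{HLOT1}, the set
\[ Z(A)=\Val(D+\m_A)=\{W\in\Val(D):\m_A\subseteq\m_W\} \]
is closed and connected, and the intersection of its members is $D+\m_A$.

The sets $Z(R)$ and $Z(S_n)$ meet, since both contain the valuation rings dominating $O_1^D$. Neither meets $Z(V_n)$, because $q\in\m_R$ and $pq/\ell_n^2\in\m_{S_n}$ have negative $v_n$-value. Therefore the closed set
\[ Z_n=Z(R)\cup Z(S_n)\cup Z(V_n) \]
has exactly two connected components for every $n$.

If $V_n$ dominates $R\cap S_n$, the members of $Z_n$ intersect to the local ring $D+(\m_R\cap\m_{S_n})$. If $n\in H$, their intersection contains both summands in \eqref{nonunits} and is not local. So closed disconnected sets with local intersection exist, as asked in \cite[Question 5.1]{HLOT2}, and no algorithm recognizes them among the sets with two components.

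\section{Comparison with dimension two}\label{SecTwo}

Let $D$ be a two-dimensional regular local ring, and let $A_1,\ldots,A_m$ be spots over $D$. We show that a valuation overring containing $A=\bigcap A_i$ contains some $A_i$. This is a consequence of the work of Zariski \cite[Appendix 5]{ZS} and Lipman \cite{Lip}; compare \cite{HO,HLOT2}. We include the argument to show that the dimension in Theorem~\ref{main} cannot be lowered.

By blowing up points, choose a nonsingular projective model $X$ over $D$ that dominates a projective model containing $A_i$, for each $i$. A one-dimensional $A_i$ is the local ring of a curve in the closed fiber of $X$. A two-dimensional $A_i$ is the intersection of the local rings of the points of its fiber $Y_i\subseteq X$, which is closed and connected. Let $Y$ be the union of the $Y_i$. We may discard any one-dimensional $A_i$ whose curve lies in $Y$, since it contains another ring on the list.

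Let $X'$ be the blowup of the product of the simple complete ideals belonging to those curves of the closed fiber that do not lie in $Y$. Then $X'$ is a normal projective model, and $X\to X'$ contracts exactly the curves in $Y$. Let $\xi_i\in X'$ be the image of $Y_i$, or the generic point of the curve of $A_i$ if $A_i$ is one-dimensional. We have $\OO_{X',\xi_i}\subseteq A_i$. The fiber over $\xi_i$ is connected, so it is a single point or a union of curves in $Y$. In either case the local ring of each of its points contains some $A_j$.

Since $X'$ is projective, the $\xi_i$ lie in one affine open set. Hence $A'=\bigcap\OO_{X',\xi_i}$ is a semilocal subring of $A$ whose localizations at maximal ideals are among the $\OO_{X',\xi_i}$. A valuation ring $W$ containing $A'$ therefore contains some $\OO_{X',\xi_i}$. By properness, the center of $W$ on $X$ specializes to a point over $\xi_i$. Thus $W$ contains some $A_j$. This proves the assertion, and it also shows that $A=A'$.

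Over $D=\Q[x_1,x_2]_{(x_1,x_2)}$, the containment $A\subseteq W$ for a divisorial valuation ring $W$ therefore reduces to finitely many containments between spots, which can be tested with Gr\"obner bases. The ring $A$ is local exactly when one of the $\OO_{X',\xi_i}$ is contained in all the others, and this can be read from the configuration of curves and points on $X$. Both questions are thus decidable in dimension two, and by Theorem~\ref{main} both are undecidable in every higher dimension.

\end{document}
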